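\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\IF}{{\mathbb{F}}}
\newcommand{\IZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Endotrivial modules for double covers]{Endotrivial modules for the double covers of the symmetric and alternating groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Lassueur and Mazza on the group of endotrivial modules for the double covers of the symmetric and alternating groups, and we correct two entries in their statements. Beyond standard representation theory, the proof relies only on the known structure of this group for $p$-groups. It needs no spin characters, no block theory and no computer calculation.
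\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a finite group of order divisible by $p$. The endotrivial $kG$-modules are the invertible objects of the stable module category, and their classes form an abelian group $T(G)$. For $p$-groups it was determined by Dade, Alperin, Carlson and Th\'evenaz \cite{Dade,Alp01,CT00,CT04,CT05}. The passage to arbitrary finite groups has been studied in \cite{CMN06,MT07,CMT13,CT15,Gro}, among other places, and the symmetric and alternating groups are treated in \cite{CMN09,CHM}.

For $n\geq4$, write $2.\fA_n$ for the double cover of $\fA_n$, and $2^+.\fS_n$ and $2^-.\fS_n$ for the double covers of $\fS_n$ in which the lifts of a transposition have order $2$ and $4$ respectively. Lassueur and Mazza \cite{LM} computed $T(G)$ for these groups. The purpose of this article is a simpler proof of their two main theorems, which we state in corrected form.

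\begin{thmA}
Suppose that $p=2$. Then:
\begin{enumerate}[\hspace{6mm}\rm(1)]
\item $T(2.\fA_n)\cong\begin{cases}
\IZ/3\oplus\IZ/2\oplus\IZ/4&\text{if }n=4,\\
\IZ/2\oplus\IZ/4&\text{if }5\leq n\leq7,\\
\IZ&\text{if }n\geq8;\end{cases}$\medskip
\item $T(2^+.\fS_n)\cong\begin{cases}
\IZ/2\oplus\IZ&\text{if }n=4,5,\\
\IZ^2&\text{if }n=8,9,\\
\IZ&\text{if }n=6,7\text{ or }n\geq10;\end{cases}$\medskip
\item $T(2^-.\fS_n)\cong\begin{cases}
\IZ/2\oplus\IZ/4&\text{if }n=4,5,\\
\IZ&\text{if }n\geq6.\end{cases}$
\end{enumerate}
\end{thmA}

\begin{thmB}
Suppose that $p$ is odd, and that $G$ is $2.\fA_n$ or $2^\pm.\fS_n$, where $n\geq4$.
\begin{enumerate}[\hspace{6mm}\rm(1)]
\item For $p=3$ we have $T(2.\fA_6)\cong\IZ/8\oplus\IZ$, and $T(2^\pm.\fS_6)=\Inf(T(\fS_6))\cong(\IZ/2)^2\oplus\IZ$.
\item For $n\geq p+4$, inflation is an isomorphism from $T(G/Z(G))$ to $T(G)$.
\item For $p\leq n\leq\min\{2p-1,p+3\}$ we have $T(G)\cong\IZ/2e\oplus\IZ/2$, where $e$ is the inertial index of the principal block of $kG$.
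\end{enumerate}
\end{thmB}

Two entries differ from the arXiv version of \cite{LM}, whose numbering we follow. There the summand $\IZ/3$ is missing for $2.\fA_4$. It must be present, because this group has a quotient of order $3$ and one-dimensional modules are endotrivial. Also, Theorem~B(1) is printed there with $\IZ/8\oplus\IZ^2$. This is a misprint, as \cite[Lemma~5.2]{LM} has $\IZ/8\oplus\IZ$.

Like the proof in \cite{LM}, ours starts from the structure of $T(P)$ for $p$-groups $P$ (Theorem~\ref{thm:pgroups}). We take no other result on endotrivial modules as given. In characteristic $2$, the proof in \cite{LM} also draws on the rank formula of \cite{CMN06}, the existence theorems of \cite{CMT13}, MacWilliams' four generator theorem and the $2$-ranks of the covers. In odd characteristic it draws on the lifting of endotrivial modules, spin character values, blocks of cyclic defect, the classification of simple endotrivial modules in \cite{LMS}, and earlier results for $\fS_n$ and $\SL_2(9)$. Both parts involve machine calculations. Three arguments replace most of this material.

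\begin{enumerate}[\hspace{6mm}\rm(1)]
\item If $M$ is endotrivial and $Q$ has order $p$, then $\hat H^0(Q,M)$ is a one-dimensional module for $N_G(Q)$. For odd $p$, a single commutator in $N_G(Q)$ therefore excludes all faithful indecomposable endotrivial modules. Grodal \cite[Theorem~A]{Gro} uses this Tate cohomology group for modules with trivial restriction to a Sylow subgroup, and commutator subgroups of normalisers play a related role in \cite{CT15}. Inflation is studied in general in \cite{LT}.
\item When the centre of $G$ contains the only involution, tensor induction from a Sylow $2$-subgroup preserves endotrivial modules. This gives the quaternion case of \cite{CMT13} for our groups in a few lines. Tensor induction is a familiar tool for endo-permutation modules \cite{BT}.
\item One complex, induced from the centraliser of a lifted transposition, supplies the extra module for $2^+.\fS_n$ for all of $n=4,5,8,9$. It is modelled on the relative syzygies of \cite{Alp01} and \cite[\S7]{CT00}, and on the join of two spheres.
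\end{enumerate}

Sections~\ref{sec:pre} and~\ref{sec:schur} collect what we need about endotrivial modules and about the covering groups. We prove Theorem~A in Section~\ref{sec:char2} and Theorem~B in Section~\ref{sec:charodd}. The exceptional covers of $\fA_6$ and $\fA_7$ do not occur in these theorems, and for them we refer to \cite[\S6]{LM}.

\section{Preliminaries}\label{sec:pre}

All modules are finitely generated, and $P$ always denotes a Sylow $p$-subgroup of $G$. We write $M\simeq M'$ if two modules are isomorphic up to projective summands.

\subsection{Background on endotrivial modules}

A $kG$-module $M$ is \emph{endotrivial} if $M^*\otimes M\simeq k$. It then has exactly one non-projective indecomposable summand. The $\simeq$-classes $[M]$ of such modules form the group $T(G)$, with addition induced by $\otimes$. For every group we write $\omega=[\Omega(k)]$, so that $i\omega=[\Omega^i(k)]$. The one-dimensional modules form a subgroup $X(G)\cong\Hom(G,k^\times)$ of $T(G)$.

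A module $M$ is endotrivial if and only if its restrictions to the maximal elementary abelian $p$-subgroups are endotrivial. Indeed, either condition implies $p\nmid\dim M$. Then $M^*\otimes M$ is the direct sum of $k$ and the kernel of the trace, and Chouinard's theorem \cite[II, Theorem~5.2.4]{Ben} applies to that kernel.

\begin{thm}\label{thm:pgroups}
Let $P$ be a nontrivial finite $p$-group.
\begin{enumerate}[\hspace{6mm}\rm(1)]
\item {\rm\cite{Dade}} If $P$ is abelian and not cyclic, then $T(P)=\langle\omega\rangle\cong\IZ$. If $|P|=p$ is odd, then $T(P)=\langle\omega\rangle\cong\IZ/2$.
\item {\rm\cite[Theorem~1.2]{CT05}} If $P$ is not cyclic, generalised quaternion or semi-dihedral, then restriction $T(P)\to\prod_ET(E)$ is injective, where $E$ runs over the elementary abelian subgroups of rank $2$.
\item {\rm\cite[\S6, Theorem~6.3]{CT00}} If $P$ is generalised quaternion, then $T(P)\cong\IZ/2\oplus\IZ/4$, with $\omega$ generating the second summand, and there is an endotrivial $kP$-module of dimension $|P|/2-1$.
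\item {\rm\cite[Theorem~7.1]{CT00}} If $P$ is semi-dihedral, then $T(P)\cong\IZ/2\oplus\IZ$, with $\omega$ generating the second summand.
\end{enumerate}
\end{thm}

The module in (3) is needed only for $|P|=8$ and $16$. There one can take the Weil representation of $\SL_2(q)$ on the functions $\IF_q\to k$, for $q=3$ and $7$, and restrict it to a Sylow $2$-subgroup. It is endotrivial because the unique involution acts by $f(x)\mapsto f(-x)$.

The next two lemmas are well known (compare \cite{MT07}). We include their proofs.

\begin{lem}\label{lem:kernel}
If $G$ has a nontrivial normal $p$-subgroup, then the kernel of $\Res^G_P:T(G)\to T(P)$ is $X(G)$.
\end{lem}

\begin{proof}
Let $M$ be indecomposable with $\Res^G_PM\simeq k$. It is a non-projective summand of $\Ind_P^G\Res^G_PM$, hence a summand of $k[G/P]$. A normal $p$-subgroup acts trivially on $k[G/P]$, so $\Res^G_PM$ has no free summand, and $\dim M=1$. The converse is clear.
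\end{proof}

\begin{lem}\label{lem:TI}
Let $p$ be odd and put $N=N_G(P)$. Suppose that $P$ is elementary abelian and that distinct conjugates of $P$ intersect trivially.
\begin{enumerate}[\hspace{6mm}\rm(1)]
\item If $|P|>p$, then $T(G)\cong X(N)\oplus\IZ$.
\item If $|P|=p$ and $|X(N)|=2e$, where $e=|N:C_G(P)|$, then $T(G)\cong\IZ/2e\oplus\IZ/2$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Green correspondence for trivial intersections \cite[\S10, Theorem~1]{Alp86}, restriction is a bijection between the $\simeq$-classes of $kG$-modules and those of $kN$-modules. As $N$ contains $P$, it follows that $T(G)\cong T(N)$. Lemma~\ref{lem:kernel} and Theorem~\ref{thm:pgroups}(1) give an exact sequence
\[0\longrightarrow X(N)\longrightarrow T(N)\longrightarrow T(P)\longrightarrow0,\]
in which $\omega$ maps to a generator of $T(P)$. This proves (1).

In (2) we have $2\omega\in X(N)$, so the $kN$-module $\Omega^2(k)$ is one-dimensional. Hence
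\[\Omega^2(k)\cong\hat H^0(P,\Omega^2(k))\cong\hat H^{-2}(P,k)\cong P\otimes_\IZ k,\]
with $N$ acting on $P$ by conjugation. This character has order $e$, so $\omega$ has order $2e$. The group $T(N)$ has order $4e$. It is generated by $X(N)$ and $\omega$, so its exponent is $2e$. Thus $\langle\omega\rangle$ is a direct summand of index $2$.
\end{proof}

\subsection{Complexes}\label{ssec:complexes}

The stable module category is the quotient of the bounded derived category by the perfect complexes \cite[Theorem~2.1]{Ric}. So a bounded chain complex $D$ of $kG$-modules determines a module $\st(D)$ up to $\simeq$. The operation $\st$ commutes with restriction and has the following two properties.
\begin{itemize}
\item If $D'$ is a subcomplex and all terms of $D/D'$ are projective, then $\st(D')\simeq\st(D)$.
\item If the homology of $D$ is a module $K$ concentrated in degree $i$, then $\st(D)\simeq\Omega^{-i}(K)$.
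\end{itemize}

\section{The double covers of the alternating and symmetric groups}\label{sec:schur}

From now on $G$ is $2.\fA_n$ or $2^\pm.\fS_n$ with $n\geq4$. Its centre is $Z=\langle z\rangle$, of order $2$, and bars denote images in $G/Z$. The group $2^\pm.\fS_n$ is generated by $z$ and lifts $t_j$ of the transpositions $(j,j+1)$, and
\[t_j^2=z^\alpha,\qquad t_it_j=zt_jt_i\quad\text{for }|i-j|\geq2,\]
where $\alpha=0$ for the sign $+$ and $\alpha=1$ for the sign $-$ (see \cite[Chapter~2]{HH}). In either group, $2.\fA_n$ is the preimage of $\fA_n$. We use two consequences of these relations.

First, suppose that $\bar a$ is supported on $\{1,\dots,j\}$ and $\bar b$ on $\{j+1,\dots,n\}$. Writing $a$ and $b$ as words in the generators gives
\begin{equation}\label{eq:sign}
[a,b]=\begin{cases}z&\text{if $\bar a$ and $\bar b$ are both odd},\\ 1&\text{otherwise.}\end{cases}
\end{equation}

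Second, call a product of $l\geq1$ disjoint transpositions an \emph{$l$-fold transposition}. Those that lie in $\bar G$ are all $\bar G$-conjugate to the image of $x_l=t_1t_3\cdots t_{2l-1}$, and $x_l^2=z^{\alpha l+l(l-1)/2}$. We call $l\leq n/2$ \emph{admissible} if $x_l$ belongs to $G$ and is an involution. This means that, modulo $4$,
\begin{equation}\label{eq:adm}
l\equiv0\ \text{ for }2.\fA_n,\qquad l\equiv0,1\ \text{ for }2^+.\fS_n,\qquad l\equiv0,3\ \text{ for }2^-.\fS_n.
\end{equation}
The involutions of $G$ other than $z$ are exactly the lifts of the $l$-fold transpositions with $l$ admissible. The lifts of a $2$-fold transposition always have square $z$.

\begin{lem}\label{lem:sylow}
Let $p=2$.
\begin{enumerate}[\hspace{6mm}\rm(1)]
\item If $G$ is $2.\fA_n$ with $n\leq7$, or $2^-.\fS_n$ with $n\leq5$, then $z$ is the only involution of $G$, and $P$ is generalised quaternion of order $8$ or $16$.
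\item If $G=2^+.\fS_n$ with $n\leq5$, then $P$ is semi-dihedral of order $16$.
\item In all other cases $P$ is not cyclic, generalised quaternion or semi-dihedral.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) no $l$ is admissible and $\bar P$ is not cyclic. In (2) we may take $P=\langle t_1,y\rangle$, where $y$ lifts $(1,3,2,4)$. Both $y^2$ and $t_1y$ lift $2$-fold transpositions, so $y^4=(t_1y)^2=z$ and $t_1yt_1=y^3$. In (3) the group $\bar P$ contains an elementary abelian group of order $8$, so $P$ has no cyclic subgroup of index at most $2$.
\end{proof}

\section{Double covers in characteristic $2$}\label{sec:char2}

In this section $p=2$, and we prove Theorem~A. Lemma~\ref{lem:kernel} applies because $Z$ is normal. The group $X(G)=X(\bar G)$ has order $3$ for $G=2.\fA_4$ and is trivial otherwise.

\begin{lem}\label{lem:criterion}
Suppose that $P$ is generalised quaternion or semi-dihedral, and that some endotrivial $kG$-module $M$ has $\dim M\not\equiv\pm1\pmod{|P|}$. Then $T(G)\cong X(G)\oplus T(P)$.
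\end{lem}

\begin{proof}
Every module in a class $i\omega\in T(P)$ has dimension $\pm1$ modulo $|P|$. So $\Res^G_P[M]$ lies outside $\langle\omega\rangle$. This subgroup has index $2$ in $T(P)$, and therefore $\Res^G_P$ is surjective. Its kernel $X(G)$ has odd order and $T(P)$ has no odd torsion, so the extension splits.
\end{proof}

\subsection{The groups of $2$-rank one}

\begin{prop}\label{prop:rank1}
If $G$ is $2.\fA_n$ with $n\leq7$, or $2^-.\fS_n$ with $n\leq5$, then $T(G)\cong X(G)\oplus\IZ/2\oplus\IZ/4$.
\end{prop}

\begin{proof}
Let $V$ be an endotrivial $kP$-module of dimension $d=|P|/2-1$, and let
\[M=\bigotimes_{gP\in G/P}(g\otimes V)\]
be the tensor induced $kG$-module \cite[I, \S3.15]{Ben}. The central element $z$ acts on each factor separately, so $\Res^G_ZM$ is a tensor power of $\Res^P_ZV$ and is endotrivial. Since $Z$ is the only maximal elementary abelian $2$-subgroup of $G$, the module $M$ is endotrivial. As $|G:P|$ is odd and $d^2\equiv1\pmod{|P|}$, we get
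\[\dim M=d^{|G:P|}\equiv d\not\equiv\pm1\pmod{|P|}.\]
Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{The groups of $2$-rank at least two}

For admissible $l$ put $E_l=\langle z,x_l\rangle$. Every Klein four-subgroup containing $z$ is conjugate to exactly one $E_l$. We first construct the one further module that we need.

\begin{prop}\label{prop:join}
Let $G=2^+.\fS_n$. Put $m=1$ if $n\in\{4,5\}$ and $m=4$ if $n\in\{8,9\}$. In these four cases there is an endotrivial $kG$-module $M$ such that
\[\Res^G_{E_1}M\simeq\Omega^{-2m}(k)\qquad\text{and}\qquad\Res^G_EM\simeq k\]
for every elementary abelian $2$-subgroup $E$ that contains $z$ and is not conjugate to $E_1$. If $n\in\{4,5\}$, then $\dim M\equiv9\pmod{16}$.
\end{prop}

\begin{proof}
Put $t=t_1$, $s=t_3$, $F=E_1$ and $C=C_G(t)$. By \eqref{eq:sign} we have $C=\langle t\rangle\times L$, where $L$ is the preimage of the alternating group on $\{3,\dots,n\}$. As $n-2\leq7$, the only involution of $L$ is $z$. Hence $F$ contains all involutions of $C$. Also ${}^st=tz$, so $N_G(F)=C\cup sC$.

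Over $kL$ we have $\Omega^m(k)\cong k$. For $n\leq5$ this holds because $L$ is $Z$ or $Z\times C_3$, and for $n\geq8$ it holds by Proposition~\ref{prop:rank1}. So the minimal projective resolution gives an exact sequence
\[0\longrightarrow k\longrightarrow U_{m-1}\longrightarrow\cdots\longrightarrow U_0\overset{\varepsilon}{\longrightarrow}k\longrightarrow0\]
with projective $kL$-modules $U_i$. Let $t$ act trivially, so that $U=(U_{m-1}\to\cdots\to U_0)$ is an augmented complex of $kC$-modules. For any augmented complex $V$, write $V^+$ for the complex $\cdots\to V_1\to V_0\to k$ with $k$ in degree $0$. Thus the homology of $U^+$ is $k$, in degree $m$. Augment $\Ind_C^GU$ by $g\otimes u\mapsto\varepsilon(u)$, and set
\[D=(\Ind_C^GU)^+,\qquad M=\st(D).\]

Let $E$ be an elementary abelian $2$-subgroup containing $z$. By Mackey's formula, the restriction of $\Ind_C^GU$ to $E$ is the direct sum of the complexes $\Ind_{E\cap{}^gC}^E({}^gU)$, for $g\in E\backslash G/C$. The group $E\cap{}^gC$ is $Z$ or ${}^gF$. In the first case the summand consists of free $kE$-modules. In the second case $E$ centralises ${}^gt$, so $E\leq{}^gC$ and $E={}^gF$. Consequently $\Res^G_EM\simeq k$ if $E$ is not conjugate to $F$.

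For $E=F$, only the cosets $C$ and $sC$ give summands that are not free. Hence $\Res^G_FM\simeq\st(D')$, where $D'=(U\oplus{}^sU)^+$. Now $D'$ is the subcomplex $U^+\otimes k+k\otimes{}^sU^+$ of $U^+\otimes{}^sU^+$, and the terms of the quotient are sums of the modules $U_i\otimes{}^sU_j$. These are free over $kF$, because $U_i$ is a sum of copies of $k[F/\langle t\rangle]$ and ${}^sU_j$ is a sum of copies of $k[F/\langle tz\rangle]$. By the K\"unneth formula, the homology of $U^+\otimes{}^sU^+$ is $k$, in degree $2m$. So $\Res^G_FM\simeq\Omega^{-2m}(k)$ by \S\ref{ssec:complexes}.

Every maximal elementary abelian $2$-subgroup contains $z$, and so $M$ is endotrivial. Finally let $n\leq5$. Then $\dim U_0=2$ and $|G:C|=n(n-1)$. The kernel $K$ of $\Ind_C^GU_0\to k$ therefore has dimension $23$ or $39$. Since $M\simeq\Omega^{-1}(K)$, we obtain $\dim M\equiv-\dim K\equiv9\pmod{16}$.
\end{proof}

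\begin{thm}\label{thm:rank2}
Let $G$ be $2.\fA_n$ with $n\geq8$, or $2^-.\fS_n$ with $n\geq6$, or $2^+.\fS_n$ with $n\geq4$. Then $T(G)=\langle\omega\rangle\cong\IZ$, except that
\[T(2^+.\fS_n)\cong\IZ/2\oplus\IZ\ \text{ for }n=4,5,\qquad T(2^+.\fS_n)\cong\IZ^2\ \text{ for }n=8,9.\]
\end{thm}

\begin{proof}
For $2^+.\fS_4$ and $2^+.\fS_5$, combine Lemma~\ref{lem:criterion} with Proposition~\ref{prop:join}. Now let $n\geq6$.

For a noncyclic elementary abelian $2$-subgroup $E$, define a homomorphism $\tau_E:T(G)\to\IZ$ by $\Res^G_E(x)=\tau_E(x)\,\omega$. Then $\tau_E(\omega)=1$, and $\tau_E=\tau_{E'}$ whenever $E$ is conjugate to a subgroup of $E'$. Put $\tau_l=\tau_{E_l}$. Every $\tau_E$ equals some $\tau_l$, since $EZ$ contains a conjugate of some $E_l$. By Lemma~\ref{lem:kernel}, Lemma~\ref{lem:sylow}(3) and Theorem~\ref{thm:pgroups}(2), the maps $\tau_l$ are therefore jointly injective. If they all coincide, then $T(G)=\langle\omega\rangle\cong\IZ$.

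For $n=6,7$ only one $l$ is admissible, by \eqref{eq:adm}. For $n\geq8$ we claim that $\tau_l=\tau_4$ unless $l=1$ and $n\leq9$. Choose a $4$-fold transposition $\sigma$ as follows; such elements are also used in \cite[Proposition~4.3]{LM}.
\[\begin{array}{|c|c|c|}
\hline
l&\sigma&\sigma\bar x_l\\
\hline
l=1,\ n\geq10&(3,4)(5,6)(7,8)(9,10)&\text{$5$-fold}\\
l=3&(1,3)(2,4)(5,6)(7,8)&\text{$3$-fold}\\
l\geq4&(1,3)(2,4)(5,7)(6,8)&\text{$l$-fold}\\
\hline
\end{array}\]
In each case $\sigma$ commutes with $\bar x_l$, and by \eqref{eq:adm} the three elements $\sigma$, $\bar x_l$ and $\sigma\bar x_l$ lift to involutions. The preimage of $\langle\sigma,\bar x_l\rangle$ thus has exponent $2$ and is elementary abelian. It contains $E_l$ and a conjugate of $E_4$, which proves the claim.

This leaves $2^+.\fS_8$ and $2^+.\fS_9$, for which the admissible values are $1$ and $4$. Here $(\tau_1,\tau_4)$ embeds $T(G)$ in $\IZ^2$. The image contains $(1,1)$, and it contains $(-8,0)$ by Proposition~\ref{prop:join}. Hence $T(G)\cong\IZ^2$.
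\end{proof}

Theorem~A is the union of Proposition~\ref{prop:rank1} and Theorem~\ref{thm:rank2}.

\section{Double covers in odd characteristic}\label{sec:charodd}

In this section $p$ is odd and $n\geq p$, and we prove Theorem~B. Let $Q$ be the subgroup of order $p$ in $G$ whose image is $\langle(1,2,\dots,p)\rangle$. Its normaliser is the full preimage of $N_{\bar G}(\bar Q)$. Let $a\in2^\pm.\fS_n$ lift a $(p-1)$-cycle on $\{1,\dots,p\}$ that normalises $\bar Q$. The permutation $\bar a$ is odd.

\begin{thm}\label{thm:inflation}
Let $G$ be $2^\pm.\fS_n$ with $n\geq p+2$, or $2.\fA_n$ with $n\geq p+4$. Then $z$ is a commutator in $N_G(Q)$, and $\Inf:T(\bar G)\to T(G)$ is an isomorphism.
\end{thm}

\begin{proof}
By \eqref{eq:sign} we have
\[z=[a,\,t_{p+1}]\ \text{ in }2^\pm.\fS_n,\qquad z=[at_{p+1},\,t_{p+1}t_{p+3}]\ \text{ in }2.\fA_n,\]
and in each case both entries lie in $N_G(Q)$.

Since $|Z|$ is prime to $p$, a $k\bar G$-module is projective, or endotrivial, exactly when its inflation is. So $\Inf$ is injective, and it remains to show that $z$ acts trivially on every indecomposable endotrivial $kG$-module $M$. It acts as a scalar $\pm1$, because $M$ is indecomposable and $p$ is odd. A generator of $Q$ has exactly one Jordan block of size less than $p$ on $M$. Hence
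\[\hat H^0(Q,M)=M^Q\Big/\Big(\sum_{g\in Q}g\Big)M\]
is a one-dimensional module for $N_G(Q)$. The commutator $z$ acts trivially on it, and so the scalar is $1$.
\end{proof}

\begin{prop}\label{prop:six}
Let $p=3$. Then $T(2.\fA_6)\cong\IZ/8\oplus\IZ$ and $T(2^\pm.\fS_6)=\Inf(T(\fS_6))\cong(\IZ/2)^2\oplus\IZ$.
\end{prop}

\begin{proof}
Take $\bar P=\langle(1,2,3),(4,5,6)\rangle$. Each nontrivial element of $\bar P$ determines the partition $\{1,2,3\}\cup\{4,5,6\}$, and this partition determines $\bar P$. So Lemma~\ref{lem:TI}(1) applies to $\fS_6$ and to $2.\fA_6$.

In $\fS_6$ the normaliser of $\bar P$ is $\fS_3\wr\fS_2$, and $X(\fS_3\wr\fS_2)\cong(\IZ/2)^2$. Together with Theorem~\ref{thm:inflation}, this settles $2^\pm.\fS_6$.

For $G=2.\fA_6$ the normaliser $N$ of $P$ has $|N:P|=8$, and it contains a lift $y$ of $(1,4,2,5)(3,6)$. As $y^2$ lifts a $2$-fold transposition, $y$ has order $8$. Thus $N=P\rtimes\langle y\rangle$ and $X(N)\cong\IZ/8$.
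\end{proof}

\begin{thm}\label{thm:cyclic}
If $p\leq n\leq\min\{2p-1,p+3\}$, then $T(G)\cong\IZ/2e\oplus\IZ/2$, where $e$ is the inertial index of the principal block.
\end{thm}

\begin{proof}
We may take $P=Q$. Put $N=N_G(P)$, so that $e=|N:C_G(P)|$. By Lemma~\ref{lem:TI}(2) it suffices to show that $|X(N)|=2e$.

Let $r=n-p\leq3$. The normaliser of $\bar P$ in $\fS_n$ is $(\bar P\rtimes C_{p-1})\times\fS_r$. Let $R$ be the normal subgroup of odd order in $N$ with image $\bar P\times\fA_r$. Every homomorphism $N\to k^\times$ is trivial on $P$. If $r=3$, it is also trivial on the subgroup of order $3$ lying over $\fA_3$, because $at_{p+1}\in N$ inverts that subgroup. Hence $X(N)=X(N/R)$.

The group $N/RZ$ is a subgroup of $C_{p-1}\times(\fS_r/\fA_r)$, and its projection to the first factor has order $e$. If $G=2.\fA_n$ or $r\leq1$, then this projection is injective. In that case $N/R$ is cyclic modulo a central subgroup of order $2$, so it is an abelian $p'$-group of order $2e$. Otherwise $G=2^\pm.\fS_n$ and $r\geq2$. Then $N/RZ\cong C_{p-1}\times C_2$ and $e=p-1$, while $z\in[N,N]$ by Theorem~\ref{thm:inflation}. In both cases $|X(N)|=2e$.
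\end{proof}

Parts (1), (2) and (3) of Theorem~B follow from Proposition~\ref{prop:six}, Theorem~\ref{thm:inflation} and Theorem~\ref{thm:cyclic} respectively.

\end{document}
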